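\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\tX}{\widetilde{\mathsf{X}}}
\newcommand{\cE}{\mathcal{E}}
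\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}[1]{\mathcal{T}_{#1}}
\newcommand{\coH}[2]{\mathsf{H}^{#1}(#2)}
\newcommand{\Aut}[1]{\mathsf{Aut}(#1)}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Split tangent bundles and numerically flat foliations:\\ a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Druel, Pereira, Pym and Touzet on regular foliations with numerically flat tangent bundle on compact K\"ahler manifolds. One integration by parts shows that every numerically flat subbundle of the tangent bundle, involutive or not, is a hermitian flat direct summand. The splitting of the universal cover follows at once, and Kronecker's theorem shows that the determinant is torsion. We use neither cohomology jump loci nor minimal invariant subvarieties, and the Shafarevich morphism enters only in the description of the leaf closures.
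\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Druel, Pereira, Pym et Touzet sur les feuilletages num\'eriquement plats. Une int\'egration par parties montre que tout sous-fibr\'e num\'eriquement plat du fibr\'e tangent d'une vari\'et\'e k\"ahl\'erienne compacte en est un facteur direct hermitien plat. Le morphisme de Shafarevich ne sert qu'\`a d\'ecrire l'adh\'erence des feuilles.
\end{abstract}

\section{Introduction}

In this paper, we revisit the structure theorem for regular holomorphic foliations with numerically flat tangent bundle on compact K\"ahler manifolds. We construct a complement to the foliation at the outset, before knowing anything about its leaves, and deduce the rest of the theorem from it.

\subsection{The structure theorem}

Foliations with trivial tangent bundle were described by Amor\'os, Manjar\'in and Nicolau \cite{AMN}, following Lieberman \cite{Lie}. Pereira and Touzet \cite{PT} treated numerically flat foliations on projective manifolds that are not uniruled. The general case is the main result of Druel, Pereira, Pym and Touzet \cite[Theorem 1.1]{DPPT}.

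\begin{theorem}\label{thm:main}
Let $\cF$ be a regular foliation of dimension $p$ on a compact K\"ahler manifold $\X$, and assume that $\cT{\cF}$ is numerically flat.
\begin{enumerate}
\item\label{I:flat} The bundle $\cT{\cF}$ is hermitian flat and has torsion determinant.
\item\label{I:split} We have $\cT{\X}=\cT{\cF}\oplus\cT{\cG}$ for some foliation $\cG$.
\item\label{I:cover} The universal cover of $\X$ is isomorphic to a product of complex manifolds $\CC^p\times\Y$, with $\cT{\cF}$ and $\cT{\cG}$ lifting to the tangent bundles of the two factors.
\item\label{I:closure} There is a finite Galois \'etale cover $e\colon\X'\to\X$ such that the analytic closure $\overline{\bL'}$ of every leaf $\bL'$ of $e^{-1}\cF$ is an equivariant compactification of a connected abelian complex Lie group, foliated by the orbits of a possibly non-closed subgroup. The leaf $\bL=e(\bL')$ has closure $\overline{\bL}=e(\overline{\bL'})$, and on normalizations $\overline{\bL'}\to\overline{\bL}$ is a finite \'etale quotient.
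\end{enumerate}
\end{theorem}

The wording of part \ref{I:closure} needs a comment. In \cite{DPPT}, the space $\overline{\bL}$ is called a quotient of an equivariant compactification in Theorem 4.1, and a finite \'etale quotient in Theorem 1.1. Part \ref{I:closure} gives the first assertion for every leaf, and the second whenever $\overline{\bL}$ is normal. In general the second assertion has to be read on the normalization: Example \ref{ex:nonnormal} shows that it can fail for $\overline{\bL}$ itself.

\subsection{Flat subbundles and splittings}

The proof in \cite{DPPT}, the only one we know in this generality, runs as follows. For hermitian flat foliations, the minimal invariant subvarieties are shown to be torus quotients. This is an induction with four cases. It uses the structure of automorphism groups, Sommese's fixed point theorem, the Shafarevich morphism \cite{CCE}, and the theorem of Simpson and Wang on cohomology jump loci \cite{Sim93,Wang}. It follows that the $p$-th power of a K\"ahler class has nonzero image in $\coH{p}{\X,\det\cT{\cF}^*}$, which yields the complement. A second argument with four cases passes from numerically flat to hermitian flat. All four parts of the theorem thus depend on all of these tools.

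We work instead with the K\"ahler class itself. Its image in $\coH{1}{\X,\cE^*}$ is nonzero for every nonzero subbundle $\cE\subseteq\cT{\X}$, simply for reasons of rank. If $\cE$ is hermitian flat and irreducible, Hodge symmetry and Schur's lemma turn this class into a projection onto $\cE$. This gives the following statement, proved in Section \ref{S:split}.

\begin{proposition}\label{prop:split}
On a compact K\"ahler manifold $\X$, every numerically flat subbundle of $\cT{\X}$ is hermitian flat and is a direct summand of $\cT{\X}$.
\end{proposition}

The projection onto $\cT{\cF}$ is a closed one-form with flat coefficients, and its primitive splits the universal cover. In particular, we have no need for the recent preprint \cite{OAI} on Beauville's splitting conjecture.

The ingredients have precedents. For a trivial line bundle, Proposition \ref{prop:split} is the classical fact that a vector field without zeros pairs nontrivially with some holomorphic one-form; see \cite{CL,Lie}. The rank argument appears for one-dimensional foliations in \cite[\S3.1]{DPPT}, and Hodge symmetry is applied to the determinant in \cite[\S3.4]{DPPT} and \cite[\S5]{LPT}. What we add is their use in degree one, with coefficients in an irreducible bundle of arbitrary rank.

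\subsection{Determinants and leaf closures}

In Section \ref{S:det}, we show that the determinant of any such subbundle is torsion, by restricting the projection to a fibre of the Albanese map. The appeal to Kronecker's theorem is borrowed from Deligne \cite[\S4.2]{Del}, and the use of Higgs line bundles from \cite{Ara,Sim93}. The case we need has a short direct proof, which we give in full.

Section \ref{S:closure} treats part \ref{I:closure}. Here we keep the strategy of \cite[\S4]{DPPT}, and with it three general theorems recalled in Section \ref{sec:tools}, including the deep one of \cite{CCE}. They are used once each, and for this part only. No case distinction is needed, because the result on determinants makes the monodromy semisimple.

\section{Conventions and background}

\subsection{Conventions}

Throughout, $\X$ is a connected compact K\"ahler manifold of dimension $n$, with K\"ahler form $\gamma$. Bundles, subbundles and their morphisms are holomorphic. A \emph{projection} onto a subbundle $\cE\subseteq\cT{\X}$ is a morphism $\cT{\X}\to\cE$ that is the identity on $\cE$. Closures are taken in the analytic Zariski topology. An \emph{equivariant compactification} of a complex Lie group is a reduced compact complex space on which the group acts holomorphically, with a dense Zariski open orbit whose stabilizers are trivial.

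\subsection{Flat vector bundles}\label{sec:flat}

A bundle $\cE$ is \emph{hermitian flat} if it has a hermitian metric with flat Chern connection. We call it \emph{irreducible} if its monodromy representation is irreducible. The K\"ahler identities hold for $\cE$-valued forms, with two standard consequences.
\begin{itemize}
\item[(H1)] Holomorphic $\cE$-valued forms are closed. In particular, morphisms between hermitian flat bundles are parallel, and every endomorphism of an irreducible one is a scalar.
\item[(H2)] The conjugate of a harmonic $(0,1)$-form with values in $\cE^*$ is a holomorphic one-form with values in $\cE$.
\end{itemize}

A bundle is \emph{numerically flat} if it and its dual are nef. Quotients of nef bundles are nef, so this property passes to direct summands. We use the following part of \cite[Theorem 1.18]{DPS}.

\begin{theorem}[Demailly--Peternell--Schneider]\label{thm:DPS}
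A nonzero numerically flat bundle on $\X$ has a nonzero hermitian flat subbundle.
\end{theorem}

\subsection{Local systems of rank one}

Every real class of degree one on a compact K\"ahler manifold is represented by $\eta+\bar\eta$ for some holomorphic one-form $\eta$. Hence a complex local system of rank one is given by a connection $\nabla+\eta+\bar\eta$, where $\nabla$ is the connection of a hermitian flat line bundle. The Laplacian of $\nabla+\eta+\bar\eta$ is twice that of $\dbar+\eta$, where $\dbar=\nabla^{0,1}$. This is the rank one case of the K\"ahler identities in \cite[\S2]{Sim92}. Taking harmonic representatives gives:
\begin{itemize}
\item[(H3)] Every cohomology class of this local system is represented by a closed form $\alpha$ such that $\dbar\alpha+\eta\wedge\alpha=0$.
\end{itemize}

\subsection{Results used only for the leaf closures}\label{sec:tools}

\begin{theorem}[{\cite[Th\'eor\`eme 1 and D\'efinition 2.13]{CCE}}]\label{thm:CCE}
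Let $\rho$ be a complex linear representation of $\pi_1(\X)$ whose image is torsion-free and Zariski dense in a semisimple group. There is a surjective holomorphic map $f\colon\X\to\sS$ onto a normal projective variety of general type, possibly a point, such that a connected closed analytic subset $\Z\subseteq\X$ is mapped to a point if and only if $\rho(\pi_1(\Z))$ is finite.
\end{theorem}

\begin{theorem}[{\cite{KO}, \cite[\S7.4]{Kob}}]\label{thm:KO}
Let $\sS$ be a projective variety of general type of dimension $s>0$, and let $\Delta$ be the unit disc. The image of any holomorphic map $\CC\times\Delta^{s-1}\to\sS$ has empty interior.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.3]{Fuj1}}]\label{thm:Fujiki}
The irreducible components of the reduced Douady space of a compact K\"ahler space are compact.
\end{theorem}

\section{Flat subbundles and split tangent bundles}\label{S:split}

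\subsection{Splitting the tangent bundle}

The following lemma is the main step.

\begin{lemma}\label{lem:key}
An irreducible hermitian flat subbundle $\cE\subseteq\cT{\X}$ of rank $r>0$ admits a projection.
\end{lemma}

\begin{proof}
The image of $[\gamma]\in\coH{1}{\X,\Omega^1_\X}$ in $\coH{1}{\X,\cE^*}$ is nonzero. Otherwise $[\gamma]$ would come from $\coH{1}{\X,\cN^*}$, where $\cN=\cT{\X}/\cE$, and the nonzero class $[\gamma]^n$ would come from $\coH{n}{\X,\wedge^n\cN^*}$. But $\wedge^n\cN^*=0$.

Let $(v_j)$ be a local parallel orthonormal frame of $\cE$, with dual frame $(v_j^*)$. Up to sign, the image of $[\gamma]$ is represented by the global $(0,1)$-form $\sum\iota_{v_j}\gamma\otimes v_j^*$. Let $\sum h_j\otimes v_j^*\neq0$ be the harmonic form in the same Dolbeault class. By (H2),
\[
\beta=\sum\bar h_j\otimes v_j
\]
is a morphism $\cT{\X}\to\cE$. By (H1), its restriction to $\cE$ is a scalar $\lambda$.

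Contracting the identity $\bar h_j\wedge\gamma^n=0$ with $v_j$ gives
$\bar h_j(v_j)\,\gamma^n=n\,\bar h_j\wedge\iota_{v_j}\gamma\wedge\gamma^{n-1}$.
We sum over $j$ and integrate:
\[
r\lambda\int_\X\gamma^n
=n\int_\X\sum_j\bar h_j\wedge\iota_{v_j}\gamma\wedge\gamma^{n-1}
=n\int_\X\sum_j\bar h_j\wedge h_j\wedge\gamma^{n-1}.
\]
The second equality is Stokes' formula, as $\beta\wedge\gamma^{n-1}$ is $\dbar$-closed. The last integral is a nonzero multiple of $\|\beta\|^2_{L^2}$. Hence $\lambda\neq0$, and $\beta/\lambda$ is a projection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We use induction on the rank of the subbundle $\cE$, the case of rank zero being trivial. Unitary representations are completely reducible, so Theorem \ref{thm:DPS} gives a nonzero irreducible hermitian flat subbundle $\cE_1\subseteq\cE$. Let $\theta_1\colon\cT{\X}\to\cE_1$ be a projection. Then
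\[
\cE=\cE_1\oplus\cE_2,\qquad\cE_2=\ker(\theta_1|_\cE).
\]
The summand $\cE_2$ is numerically flat. By induction, it is hermitian flat and admits a projection $\theta_2$. Thus $\cE$ is hermitian flat, and $\theta_1+\theta_2\circ(\mathrm{id}-\theta_1)$ is a projection onto $\cE$.
\end{proof}

\subsection{Splitting the universal cover}

Let $\cF$ be as in Theorem \ref{thm:main}. By Proposition \ref{prop:split}, the bundle $\cT{\cF}$ is hermitian flat and admits a projection $\theta$. Fix a parallel orthonormal frame $v_1,\dots,v_p$ of its pullback to the universal cover $\tX$.

\begin{proposition}[parts \ref{I:split} and \ref{I:cover}]\label{prop:cover}
The vector fields $v_j$ generate an action of $\CC^p$ on $\tX$, and $\ker\theta$ is the tangent bundle of a foliation $\cG$. There is an isomorphism $\tX\cong\CC^p\times\Y$ under which the lifts of $\cF$ and $\cG$ have leaves $\CC^p\times\{y\}$ and $\{t\}\times\Y$.
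\end{proposition}

\begin{proof}
By (H1), the $\cT{\cF}$-valued one-form $\theta$ is closed. On $\tX$ it therefore equals $\sum d\varphi_j\otimes v_j$ for a holomorphic map $\varphi\colon\tX\to\CC^p$, and $v_i(\varphi_j)=\delta_{ij}$. So $\varphi$ is a submersion whose fibres integrate $\ker\theta$.

The bracket $[v_i,v_j]$ is tangent to $\cF$ and kills every $\varphi_k$, hence is zero. Since $\X$ is compact, the flat metric and the K\"ahler metric are comparable on $\cT{\cF}$. The $v_j$ are thus bounded for a complete metric on $\tX$, so they are complete. The resulting action satisfies $\varphi(t\cdot x)=t+\varphi(x)$. With $\Y=\varphi^{-1}(0)$, the map
\[
\CC^p\times\Y\to\tX,\qquad(t,y)\mapsto t\cdot y
\]
has inverse $x\mapsto(\varphi(x),(-\varphi(x))\cdot x)$, and is the required isomorphism.
\end{proof}

\section{Determinants of flat subbundles}\label{S:det}

Let $a\colon\X\to\A$ be the Albanese map, and set $d=\dim a(\X)$ and $m=n-d$. Choose a smooth dense Zariski open subset $\B\subseteq a(\X)$ over which $a$ is a submersion. Then $\B$ is connected and $a^{-1}(\B)\to\B$ is a differentiable fibre bundle. Let $\F$ be one of its fibres. It is a compact manifold of dimension $m$, possibly disconnected.

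\begin{lemma}\label{lem:kronecker}
Let $\LL$ be a complex local system of rank one on $\A$. Suppose that there are classes
\[
u\in\coH{r}{\X,a^*\LL},\quad u'\in\coH{2m-r}{\X,a^*\LL^*}\quad\text{with}\quad\int_\F u\cup u'\neq0.
\]
Then the monodromy character $\chi$ of $a^*\LL$ has finite order.
\end{lemma}

\begin{proof}
We may assume that $d>0$.

\medskip
\textbf{Step 1: $\chi$ is unitary.} Write the connection of $\LL$ as $\nabla+\eta+\bar\eta$, and fix a K\"ahler form $\kappa$ on $\A$. We use the same letters for the pullbacks to $\X$. By (H3), the classes $u$ and $u'$ have representatives with
\[
\dbar\alpha=-\eta\wedge\alpha,\qquad\dbar\alpha'=\eta\wedge\alpha'.
\]
Let $\alpha_j$ be the component of $\alpha$ of type $(j,r-j)$, so that $\dbar\alpha_j=-\eta\wedge\alpha_{j-1}$ for all $j$. The form $\xi=\sum j\alpha_j$ satisfies $\dbar\xi=-\eta\wedge(\xi+\alpha)$, whence
\[
\dbar(\xi\wedge\alpha')=-\eta\wedge\alpha\wedge\alpha'.
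\]
The closed scalar form $\alpha\wedge\alpha'$ has the same integral on every fibre over $\B$. By the formulas of Stokes and Fubini,
\[
0=\int_\X\eta\wedge\bar\eta\wedge\kappa^{d-1}\wedge\alpha\wedge\alpha'
=\int_\B\eta\wedge\bar\eta\wedge\kappa^{d-1}\cdot\int_\F u\cup u'.
\]
Hence $\eta|_\B=0$. The pullback of $\eta$ to $\X$ vanishes, and $\chi$ is unitary.

\medskip
\textbf{Step 2: the conjugates of $\chi$ are unitary.} Let $\sigma$ be a field automorphism of $\CC$. Applying $\sigma$ to singular cochains turns $u$ and $u'$ into classes with coefficients in $a^*\LL^\sigma$ and its dual. Their product takes the value $\sigma(\int_\F u\cup u')\neq0$ on the integral cycle $\F$. So Step 1 applies to $\sigma\circ\chi$.

\medskip
\textbf{Step 3: the values of $\chi$ are algebraic integers.} The complement of $a^{-1}(\B)$ is a proper analytic subset of $\X$. Any $g\in\pi_1(\X)$ is therefore represented by a loop in $a^{-1}(\B)$. Let $M$ be the monodromy operator on $\coH{r}{\F,\ZZ}$ along the image of this loop in $\B$. The class $u$ defines a global section of $\mathsf{R}^ra_*\CC\otimes\LL$ over $\B$, and $u|_\F\neq0$. Thus $\chi(g)M$ fixes a nonzero vector of $\coH{r}{\F,\CC}$, and $\chi(g)$ is an eigenvalue of the integral operator $M^{-1}$.

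\medskip
By Kronecker's theorem, an algebraic integer whose conjugates all have modulus one is a root of unity. As $\pi_1(\X)$ is finitely generated, $\chi$ has finite order.
\end{proof}

\begin{proposition}\label{prop:det}
If $\cE\subseteq\cT{\X}$ is a hermitian flat subbundle, then the monodromy character $\chi$ of $\det\cE$ has finite order.
\end{proposition}

\begin{proof}
We are free to replace $\X$ by a finite \'etale cover. Take the cover defined by a torsion-free subgroup of finite index of $\mathsf{H}_1(\X,\ZZ)$. On it, $\chi$ factors through a torsion-free abelian group. We may thus assume that $\chi$ factors through $\mathsf{H}_1(\X,\ZZ)/\text{torsion}=\pi_1(\A)$.

The morphism $da\colon\cE\to a^*\cT{\A}$ has trivial target, and it is parallel by (H1). Its kernel is therefore a parallel subbundle, and the quotient has trivial monodromy. Replacing $\cE$ by this kernel does not change $\chi$, so we may also assume that $\cE|_\F\subseteq\cT{\F}$.

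Let $r$ be the rank of $\cE$, and let $\theta$ be a projection onto $\cE$, given by Proposition \ref{prop:split}. The form $\alpha=\wedge^r\theta\in\coH{0}{\X,\Omega^r_\X\otimes\det\cE}$ is closed by (H1). Its restriction to $\F$ vanishes nowhere, so
\[
\int_\F\alpha\wedge\bar\alpha\wedge\gamma^{m-r}\neq0.
\]
Lemma \ref{lem:kronecker} applies with $u=[\alpha]$ and $u'=[\bar\alpha\wedge\gamma^{m-r}]$.
\end{proof}

\section{Closures of the leaves}\label{S:closure}

\subsection{Trivializing the monodromy}

Let $\cF$ be as in Theorem \ref{thm:main}, and let $\rho\colon\pi_1(\X)\to\mathsf{U}(p)$ be the monodromy of $\cT{\cF}$. By Selberg's lemma, $\pi_1(\X)$ has a normal subgroup of finite index whose image under $\rho$ is torsion-free. Shrinking it, we may assume that the Zariski closure $\sH\subseteq\mathsf{GL}(p,\CC)$ of this image is connected. Let $e\colon\X'\to\X$ be the corresponding cover, and set $\cF'=e^{-1}\cF$.

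\begin{lemma}\label{lem:trivial}
The bundle $\cT{\cF'}$ has trivial monodromy on the closure of every leaf of $\cF'$.
\end{lemma}

\begin{proof}
The group $\sH$ is reductive, since $\rho$ is unitary. It acts with determinant one on each irreducible summand of $\CC^p$, by Proposition \ref{prop:det} and connectedness. Its centre acts on these summands by scalars, so it is finite. Hence $\sH$ is semisimple, and Theorem \ref{thm:CCE} provides a map $f\colon\X'\to\sS$. Set $s=\dim\sS$, and let $\tilde f$ be the lift of $f$ to $\tX$.

Suppose that $f$ is nonconstant on some leaf. At a general point $x\in\tX$, the map $\tilde f$ is a submersion to the smooth locus of $\sS$, and $d\tilde f(v_j)\neq0$ for one of the complete vector fields $v_j$ of Proposition \ref{prop:cover}. For a suitable polydisc $\Delta^{s-1}\subseteq\tX$ centred at $x$, the map
\[
\CC\times\Delta^{s-1}\to\sS,\qquad(t,w)\mapsto\tilde f(\exp(tv_j)\cdot w)
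\]
then has rank $s$ at $(0,x)$. This contradicts Theorem \ref{thm:KO}.

So $f$ contracts the closure $\Z$ of any leaf. The group $\rho(\pi_1(\Z))$ is finite and torsion-free, hence trivial.
\end{proof}

\subsection{The group action}

The next lemma is the standard closure argument of Fujiki and Lieberman \cite{Fuj2,Lie}. We recall the proof because $\Z$ may be singular.

\begin{lemma}\label{lem:group}
Let $\Z$ be a reduced irreducible compact K\"ahler space with a holomorphic action of $\CC^p$, and suppose that some $z\in\Z$ has Zariski dense orbit. Then $\Z$ is an equivariant compactification of a connected abelian complex Lie group $\sG\subseteq\Aut{\Z}$ containing the image of $\CC^p$.
\end{lemma}

\begin{proof}
Taking graphs identifies $\Aut{\Z}$ with a Zariski open subset of the reduced Douady space $\D$ of $\Z\times\Z$. The closure $\overline{\sG}\subseteq\D$ of the image of $\CC^p$ is irreducible, hence compact by Theorem \ref{thm:Fujiki}. Put $\sG=\overline{\sG}\cap\Aut{\Z}$. Inversion and the left and right translations of $\Aut{\Z}$ extend to automorphisms of $\D$, so they commute with taking closures. As for algebraic groups, it follows that $\sG$ is a connected abelian subgroup.

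The universal family extends the map $g\mapsto g(z)$ meromorphically to $\overline{\sG}$, so the orbit $\sG\cdot z$ is constructible. Being Zariski dense and homogeneous, it is Zariski open. Since $\sG$ is abelian, the stabilizer of $z$ fixes this orbit pointwise, and is therefore trivial.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \ref{I:flat} follows from Propositions \ref{prop:split} and \ref{prop:det}. Parts \ref{I:split} and \ref{I:cover} are Proposition \ref{prop:cover}.

For part \ref{I:closure}, let $\Z$ be the closure of a leaf $\bL'$ of $\cF'$, and let $\mathcal{I}$ be its ideal sheaf. The space $\Z$ is irreducible, because $\bL'$ is a connected manifold. The coherent ideal $\mathcal{I}+\cT{\cF'}(\mathcal{I})$ vanishes on $\bL'$, hence equals $\mathcal{I}$. Thus local sections of $\cT{\cF'}$ restrict to vector fields on $\Z$. By Lemma \ref{lem:trivial}, the bundle $\cT{\cF'}|_\Z$ has a global parallel frame. Its members commute by Proposition \ref{prop:cover}. They generate an action of $\CC^p$ on the compact space $\Z$ whose orbits are leaves, and Lemma \ref{lem:group} gives the description of $\Z$.

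As $e$ is finite, the leaf $\bL=e(\bL')$ has closure $e(\Z)$, and $\Z$ is an irreducible component of the Galois \'etale cover $e^{-1}(\overline{\bL})\to\overline{\bL}$. Normalization commutes with \'etale base change and separates irreducible components. Hence the normalization of $\Z$, to which the action of $\sG$ lifts, is a Galois \'etale cover of that of $\overline{\bL}$.
\end{proof}

\begin{remark}
The description of minimal invariant subvarieties, which is the starting point in \cite{DPPT}, is now a corollary. Such a subvariety is a leaf closure $\overline{\bL}$. Its singular locus and the image of $\Z\setminus\sG\cdot z$ are proper invariant analytic subsets, hence empty. So $\Z\cong\sG$ is a compact torus with a linear foliation, and $\Z\to\overline{\bL}$ is \'etale.
\end{remark}

\subsection{A non-normal leaf closure}

The following example is not used in the proof. It shows that the normalization cannot be omitted from the last assertion of Theorem \ref{thm:main}.

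\begin{example}\label{ex:nonnormal}
Let $\sC=\CC/(\ZZ+\sqrt{-1}\,\ZZ)$, and let $\CC^2$ act on $\sC^2\times\PP^2$ by
\[
(t_1,t_2)\cdot(z_1,z_2,[x_0:x_1:x_2])=(z_1+t_1,\,z_2+t_2,\,[x_0+t_1x_1+t_2x_2:x_1:x_2]).
\]
The generating vector fields $v_1,v_2$ are everywhere independent. The free involution
\[
(z_1,z_2,[x_0:x_1:x_2])\mapsto(z_1+\tfrac12,\,-z_2,\,[x_0:x_1:-x_2])
\]
preserves $v_1$ and changes the sign of $v_2$. The quotient $\X$ thus carries a regular foliation $\cF$ with hermitian flat tangent bundle.

Set $\Z_\pm=\{x_2=\pm x_1\}$. The orbit of $(0,0,[0:1:1])$ meets each fibre of $\Z_+\to\sC^2$ in an infinite set, so its closure is $\Z_+$. Let $\bL$ be its image in $\X$. The involution exchanges $\Z_+$ and $\Z_-$, which meet along $\{x_1=x_2=0\}$. Hence $\Z_+\cup\Z_-\to\overline{\bL}$ is a connected double cover, namely the one defined by the monodromy of $\cT{\cF}$.

Suppose that $q\colon\W\to\overline{\bL}$ is finite \'etale, where $\W$ is an equivariant compactification of an abelian group $\sG$, connected or not, and the foliation on $\W$ is induced by a subgroup. We may assume that $\W$ is connected. The Lie algebra of the subgroup gives $\sG$-invariant sections of $q^*\cT{\cF}$ that generate it on the open orbit. They are parallel by the maximum principle. Therefore $q$ lifts to a finite \'etale map $\W\to\Z_+\cup\Z_-$, necessarily surjective, and $v_1,v_2$ lift to $\sG$-invariant vector fields. It follows that the orbits of $v_1-v_2$ in the open $\sG$-orbit are all isomorphic. But they are elliptic curves over $\Z_+$ and copies of $\CC$ over $\Z_-\setminus\Z_+$, a contradiction.
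\end{example}

\end{document}
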